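\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\oR}{\otimes_R}
\newcommand{\oS}{\otimes_S}
\newcommand{\oO}{\otimes_{R^o}}
\newcommand{\Renv}{{R^{\mathrm e}}}
\newcommand{\Senv}{{S^{\mathrm e}}}
\newcommand{\Pe}{P^{\mathrm e}}
\newcommand{\Qe}{Q^{\mathrm e}}
\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\word}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of Morita base change invariance in Hopf-cyclic (co)homology}
\author{Claude}
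\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of El Kaoutit and Kowalzig that the cyclic homology and cohomology of a left Hopf algebroid do not change when the base algebra is replaced by a Morita equivalent one. After base change, a (co)chain is an old (co)chain decorated with a cyclic word whose letters lie alternately in the two Morita bimodules. Neighbouring letters can be paired off in two ways. One pairing gives the result for homology, the other for cohomology, and both cases rest on the same elementary simplicial homotopy.
\end{abstract}

\keywords{Morita equivalence; cyclic homology; Hopf algebroids; anti Yetter-Drinfel'd modules}
\maketitle

\section{Introduction}

To a left Hopf algebroid $U$ over an algebra $R$ and a stable anti Yetter-Drinfel'd module $M$, Kowalzig and Kr\"ahmer \cite{KK} attach a cyclic module $C_\bullet(U,M)$ and a cocyclic module $C^\bullet(U,M)$. The first generalises the cyclic module of an associative algebra, the second the Connes-Moscovici cocyclic module of a Hopf algebra. If $S$ is Morita equivalent to $R$, a construction of Schauenburg \cite{Sch2} turns $U$ into a left Hopf algebroid $\td U$ over $S$. El Kaoutit and Kowalzig showed that neither theory distinguishes $U$ from $\td U$.

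\begin{theoremA}[{\cite[Theorem A]{EK}}]
Let $(R,U)$ be a left Hopf algebroid over a commutative ring $\Bbbk$, let $M$ be a stable anti Yetter-Drinfel'd module over $U$, and let $(R,S,P,Q,\phi,\psi)$ be a Morita context. Put $\td U=\Pe\otimes_\Renv U\otimes_\Renv\Qe$ and $\td M=P\oR M\oR Q$. Then there are isomorphisms of $\Bbbk$-modules, natural in $M$,
\begin{align*}
H_\bullet(U,M)&\simeq H_\bullet(\td U,\td M), & H^\bullet(U,M)&\simeq H^\bullet(\td U,\td M),\\
HC_\bullet(U,M)&\simeq HC_\bullet(\td U,\td M), & HC^\bullet(U,M)&\simeq HC^\bullet(\td U,\td M).
\end{align*}
\end{theoremA}

The proof in \cite{EK} is modelled on McCarthy's argument for algebras \cite{McC}. It computes the cyclic operator of $\td U$ in every degree, writes down comparison maps and homotopies, and checks them against the faces and the cyclic operator by direct calculation. Cohomology needs a second set of formulae, whose verification is omitted. The authors ask whether a more categorical route could save some of this work \cite[Remark 1]{EK}.

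Our proof has three steps. First, $C_n(U,M)$ and $C^n(U,M)$ are both identified with $M\otimes_U U^{\oR(n+1)}$. There the translation map no longer appears, and every operator is made of the coproduct, the counit and a flip of two tensor factors. Second, base change respects the flip, which is a two-line calculation. Its only effect is therefore to attach to each (co)chain a cyclic word
\[
b^0,\,a^0,\,b^1,\,a^1,\,\ldots,\,b^n,\,a^n,\qquad b^k\in Q,\ a^k\in P.
\]
Third, a face deletes a pair $(b^k,a^k)$, while a coface inserts a pair $(a^k,b^{k+1})$. So a suitable bimodule map, applied to all pairs of the first kind, is a chain map, and one applied to all pairs of the second kind is a cochain map. Both commute with rotation by construction. What is left to compute is four one-line identities in the Morita context, in which $U$ and $M$ play no part.

Several ingredients are known. The model $M\otimes_U U^{\oR(n+1)}$ comes from \cite{HKRS,JS} for Hopf algebras and from \cite{BS,KK} for Hopf algebroids. The flip is an instance of a trace functor; see \cite{Kal}, and \cite{HKS,KS,Kow} for the link with anti Yetter-Drinfel'd conditions. The comparison maps follow the pattern of \cite{McC,EK}, and Lemma \ref{lem:prism} is the usual prism homotopy, familiar from comonad homology \cite{BB}. The closest argument to our homology case is that of Shapiro \cite[\S3]{Sha}. He builds a precocyclic object from an object with a map to the monoidal unit, compares two such objects by a homotopy, and deduces Morita invariance of a derived cyclic cohomology of algebras in monoidal categories. A different Morita invariance, for module algebras over a Hopf algebroid, is studied in \cite{Bal}. What we add is the reduction of Theorem A to cyclic words, and the second pairing, which lets one argument cover both the faces, built from the counit, and the cofaces, built from the coproduct.

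We take from the literature only the constructions needed to state Theorem A and the standard Lemma \ref{lem:standard}. No lemma of \cite{EK} is used. In particular, we prove along the way that $\td M$ is stable anti Yetter-Drinfel'd.

\section{Preliminaries}

\subsection{Some conventions}
All algebras and (bi)modules are central over a commutative ring $\Bbbk$, and $\otimes=\otimes_\Bbbk$. We write $R^o$ for the opposite of an algebra $R$ and $\Renv=R\otimes R^o$. No flatness is assumed anywhere.

\subsection{Left Hopf algebroids}
Let $(R,U)$ be a left bialgebroid with source $\so$, target $\ta$, coproduct $\Delta(u)=u_{(1)}\oR u_{(2)}$ and counit $\varepsilon$; see \cite{Sch1} or \cite[\S2]{KK}. Among its axioms are
\begin{equation}\label{eq:tak}
\Delta\big(u\,\so(r)\ta(r')\big)=u_{(1)}\so(r)\oR u_{(2)}\ta(r'),\qquad
u_{(1)}\ta(r)\oR u_{(2)}=u_{(1)}\oR u_{(2)}\so(r).
\end{equation}
A left $U$-module $X$ and a right $U$-module $M$ are $R$-bimodules by $rxr'=\so(r)\ta(r')x$ and $rmr'=m\,\so(r')\ta(r)$. We write $[m\mid x]$ for $m\otimes_U x$, so that $[rmr'\mid x]=[m\mid r'xr]$. Left $U$-modules form a monoidal category with unit $R$ and action $u(x\oR y)=u_{(1)}x\oR u_{(2)}y$. The maps $\Delta$ and $\varepsilon$ are $U$-linear.

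For a left module $X$, consider the $U$-linear map
\[
\beta_X\colon U\oO X\to U\oR X,\qquad u\oO x\mapsto u(1\oR x),
\]
where $\oO$ imposes the relation $u\ta(r)\oO x=u\oO\ta(r)x$. One calls $U$ a \emph{left Hopf algebroid} if $\beta_U$ is bijective, which we assume from now on. Then every $\beta_X=\beta_U\otimes_U X$ is bijective, and so is $M\otimes_U\beta_X$, that is,
\begin{equation}\label{eq:alpha}
\alpha_X\colon X\oR M\to M\otimes_U(U\oR X),\qquad x\oR m\mapsto[m\mid 1\oR x].
\end{equation}
Put $u_+\oO u_-=\beta_U^{-1}(u\oR1)$. By definition, for elements $x,y$ of any two left modules,
\begin{equation}\label{eq:hopf}
u_+(x\oR u_-y)=ux\oR y .
\end{equation}

\subsection{Stable anti Yetter-Drinfel'd modules}
A left $U$-comodule is a left $R$-module $M$ with a coaction $m\mapsto m_{(-1)}\oR m_{(0)}$ of the coring $U$. It has an induced right action $mr=\varepsilon(m_{(-1)}\so(r))m_{(0)}$, which satisfies
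\begin{equation}\label{eq:takM}
m_{(-1)}\ta(r)\oR m_{(0)}=m_{(-1)}\oR m_{(0)}r .
\end{equation}

\begin{definition}[\cite{BS,KK}]
A \emph{module-comodule} is a right $U$-module and left $U$-comodule $M$ whose two $R$-bimodule structures agree. It is \emph{anti Yetter-Drinfel'd (aYD)} if
\begin{equation}\label{eq:ayd}
(mu)_{(-1)}\oR(mu)_{(0)}=u_{(2)-}m_{(-1)}u_{(1)}\oR m_{(0)}u_{(2)+},
\end{equation}
and \emph{stable anti Yetter-Drinfel'd (SaYD)} if moreover $m_{(0)}m_{(-1)}=m$.
\end{definition}

In \cite{EK,KK} the right side of \eqref{eq:ayd} is written $u_-m_{(-1)}u_{+(1)}\oR m_{(0)}u_{+(2)}$, by means of the identity $u_{(1)}\oR u_{(2)+}\oO u_{(2)-}=u_{+(1)}\oR u_{+(2)}\oO u_-$ of \cite[Prop.~3.7]{Sch1}.

\subsection{Cyclic (co)homology for left Hopf algebroids}
Let $M$ be SaYD. By \cite{KK}, the following operators make $C_n(U,M)=M\oO U^{\oO n}$ a cyclic module and $C^n(U,M)=U^{\oR n}\oR M$ a cocyclic module. We write commas for tensor signs. On $c=(m,u^1,\dots,u^n)\in C_n(U,M)$, with $u^0:=m$,
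\begin{align*}
d_0c&=(u^0,\dots,u^{n-1}\ta(\varepsilon(u^n))),\qquad
d_kc=(u^0,\dots,u^{n-k}u^{n-k+1},\dots,u^n)\quad(1\le k\le n),\\
s_kc&=(u^0,\dots,u^{n-k},1,u^{n-k+1},\dots,u^n)\quad(0\le k\le n),\\
t_nc&=(m_{(0)}u^1_+,\,u^2_+,\dots,u^n_+,\,u^n_-\cdots u^1_-m_{(-1)}).
\end{align*}
On $c=(u^1,\dots,u^n,m)\in C^n(U,M)$,
\begin{align*}
\delta_0c&=(1,u^1,\dots,u^n,m),\qquad \delta_kc=(u^1,\dots,\Delta(u^k),\dots,u^n,m)\quad(1\le k\le n),\\
\delta_{n+1}c&=(u^1,\dots,u^n,m_{(-1)},m_{(0)}),\qquad \sigma_kc=(u^1,\dots,\varepsilon(u^{k+1}),\dots,u^n,m)\quad(0\le k<n),\\
\tau_nc&=\big(u^1_-(u^2,\dots,u^n,m_{(-1)}),\,m_{(0)}u^1_+\big).
\end{align*}
In degree zero, $t_0=\tau_0=\id$. The groups $H_\bullet$, $H^\bullet$ of Theorem A are the simplicial (co)homology of these objects, and $HC_\bullet$, $HC^\bullet$ their cyclic (co)homology.

We recall a standard criterion, cf.\ \cite[\S\S2.1, 2.5]{Lod}. It does not involve (co)degeneracies.

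\begin{lemma}\label{lem:standard}
Suppose that a map between two (co)cyclic modules commutes with the (co)faces and the (co)cyclic operators. If it induces an isomorphism in simplicial (co)homology, then it does so in cyclic (co)homology.
\end{lemma}

\begin{proof}
It induces a map of the first quadrant cyclic bicomplexes. This is a quasi-isomorphism on the even columns by assumption, and on the odd columns because these are acyclic.
\end{proof}

\subsection{A common model for chains and cochains}
The two lemmas of this subsection are essentially known (cf.\ \cite{BS,KK,HKS}). We include their proofs.

\begin{lemma}\label{lem:flip}
Let $M$ be a module-comodule. For left $U$-modules $X,Y$ consider the rule
\[
\rho_{X,Y}\colon M\otimes_U(X\oR Y)\to M\otimes_U(Y\oR X),\qquad [m\mid x\oR y]\mapsto[m_{(0)}\mid y\oR m_{(-1)}x].
\]
If $M$ is SaYD, then every $\rho_{X,Y}$ is well defined and $\rho_{X,R}=\id$. Conversely, if $\rho_{U,U}$ is well defined and $\rho_{U,R}=\id$, then $M$ is SaYD.
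\end{lemma}

\begin{proof}
By \eqref{eq:takM}, the right side is a well-defined function of the pair $(m,\,x\oR y)$. Its value at $(mu,\,x\oR y)$ is $[(mu)_{(0)}\mid y\oR(mu)_{(-1)}x]$. By \eqref{eq:hopf}, its value at $(m,\,u(x\oR y))$ is
\[
[m_{(0)}\mid u_{(2)}y\oR m_{(-1)}u_{(1)}x]=[m_{(0)}u_{(2)+}\mid y\oR u_{(2)-}m_{(-1)}u_{(1)}x].
\]
The two values agree if \eqref{eq:ayd} holds. Conversely, for $x=y=1\in U$ they are the images of the two sides of \eqref{eq:ayd} under the bijection $\alpha_U$. Finally, $\rho_{X,R}[m\mid x]=[m_{(0)}m_{(-1)}\mid x]$.
\end{proof}

Let $M$ be SaYD and put
\[
Z_n(U,M)=M\otimes_U U^{\oR(n+1)},
\]
with the copies of $U$ numbered $0,\dots,n$. Let $\Delta_k$ and $\varepsilon_k$ apply $\Delta$ and $\varepsilon$ to copy $k$, and let $\rho=\rho_{U,U^{\oR n}}$.

\begin{lemma}\label{lem:model}
There are isomorphisms $C_n(U,M)\simeq Z_n(U,M)\simeq C^n(U,M)$ under which
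\begin{gather}
d_k=\varepsilon_{n-k},\qquad s_k=\Delta_{n-k},\qquad t_n=\rho,\label{eq:chain}\\
\delta_k=\Delta_k\ \ (k\le n),\qquad \delta_{n+1}=\rho\Delta_0,\qquad \sigma_k=\varepsilon_{k+1},\qquad \tau_n=\rho.\label{eq:cochain}
\end{gather}
\end{lemma}

\begin{proof}
For cochains use \eqref{eq:alpha} with $X=U^{\oR n}$. The claims on $\delta_k$ and $\sigma_k$ can be read off. With $y=u^2\oR\cdots\oR u^n\oR m_{(-1)}$, equation \eqref{eq:hopf} gives
\[
\alpha\tau_nc=[m_{(0)}\mid u^1_+(1\oR u^1_-y)]=[m_{(0)}\mid u^1\oR y]=\rho\alpha c .
\]
For chains, iterate $\beta$ to obtain a $U$-linear bijection $U^{\oO(n+1)}\to U^{\oR(n+1)}$, and apply $M\otimes_U-$. This gives the bijection
\[
\kappa(m,u^1,\dots,u^n)=\big[m\mid 1\oR u^1\big(1\oR u^2(\cdots(1\oR u^n1)\cdots)\big)\big].
\]
Number the $n+1$ symbols $1$ in this formula by $0,\dots,n$. Since $\varepsilon$ and $\Delta$ are $U$-linear, $\varepsilon_k$ deletes symbol $k$ and $\Delta_k$ doubles it. These operations are $d_{n-k}$ and $s_{n-k}$. Finally, using \eqref{eq:hopf} $n$ times, from the inside outwards,
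\begin{align*}
\kappa t_nc&=\big[m_{(0)}\mid u^1_+\big(1\oR\cdots u^n_+(1\oR u^n_-\cdots u^1_-m_{(-1)})\cdots\big)\big]\\
&=\big[m_{(0)}\mid u^1\big(1\oR u^2(\cdots(1\oR u^n)\cdots)\big)\oR m_{(-1)}\big]=\rho\kappa c.\qedhere
\end{align*}
\end{proof}

\section{Morita base change Hopf algebroids and their coefficients}

In this section we recall the definitions of $\td U$ and $\td M$, and then express $Z_n(\td U,\td M)$ in terms of $U$-modules.

\subsection{Morita contexts}
As in \cite{EK}, a Morita context consists of bimodules ${}_SP_R$, ${}_RQ_S$ and bimodule \emph{isomorphisms} $\phi\colon P\oR Q\to S$, $\psi\colon Q\oS P\to R$. We write these as products $pq\in S$, $qp\in R$, and all triple products are associative. The letters $a,p$ denote elements of $P$, and $b,q$ elements of $Q$. Fix finite families with
\[
\textstyle\sum_iq_ip_i=1_R,\qquad \sum_jp'_jq'_j=1_S .
\]
For an $R$-bimodule $X$, let $\td X=P\oR X\oR Q$, with elements written $p.x.q$. The functor $X\mapsto\td X$ is monoidal by means of the isomorphisms
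\begin{equation}\label{eq:mu}
\mu\colon\td X\oS\td Y\to\widetilde{X\oR Y},\quad (p.x.q)\oS(\bar p.y.\bar q)\mapsto p.\big(x(q\bar p)\oR y\big).\bar q,
\qquad \td R\to S,\quad p.r.q\mapsto prq .
\end{equation}
The bimodules $\Pe=P\otimes Q^o$ and $\Qe=Q\otimes P^o$ form a Morita context between $\Renv$ and $\Senv$. We have $\td X=\Pe\otimes_\Renv X$ if $X$ is read as a left $\Renv$-module, and $\td X=X\otimes_\Renv\Qe$ if it is read as a right one.

\subsection{Morita base change for left Hopf algebroids}
As a left $\Renv$-module, $\Qe$ is the $R$-bimodule $V=Q\otimes P$. Consider the left $U$-module
\[
D=U\otimes_\Renv V .
\]
It is spanned by elements $u\word{b,a}$, subject to $u\,\so(r)\ta(r')\word{b,a}=u\word{rb,ar'}$. It carries the $U$-linear maps
\begin{equation}\label{eq:D}
\Delta_D(u\word{b,a})=\sum_ju_{(1)}\word{b,p'_j}\oR u_{(2)}\word{q'_j,a},\qquad
\varepsilon_D(u\word{b,a})=\varepsilon(u\,\so(ba)).
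\end{equation}
By definition $\td U=\td D$. For a left $U$-module $X$, let $\td U$ act on $\td X$ by
\begin{equation}\label{eq:left}
(p.u\word{b,a}.q)(\bar p.x.\bar q)=p.u\big((b\bar p)x(\bar qa)\big).q .
\end{equation}
The case $X=D$ is the product of $\td U$. Source and target are given by $\td\so(s)\td\ta(s')=\sum_{j,l}(sp'_j).1\word{q'_j,s'p'_l}.q'_l$. The coproduct and counit of $\td U$ are the images of $\Delta_D$ and $\varepsilon_D$ under the monoidal functor $X\mapsto\td X$.

These are the structure maps listed in \cite[\S3.2]{EK}.\footnote{In the product formula displayed there, $b_2d_1$ has to act through the target map, as it does in the calculations of \cite[\S4.1]{EK}.} Schauenburg's construction \cite{Sch2} says that $(S,\td U)$ is a left Hopf algebroid, and that $X\mapsto\td X$, with the maps \eqref{eq:mu}, is a monoidal equivalence from left $U$-modules to left $\td U$-modules.

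\subsection{The coefficients}
For a module-comodule $M$, the right $\td U$-action and the left $\td U$-coaction on $\td M$ are defined by (see \cite[\S3.3]{EK})
\begin{align}
(\bar a.m.\bar b)(p.u\word{b,a}.q)&=a.\big((q\bar a)m(\bar bp)\big)u.b,\label{eq:right}\\
a.m.b&\mapsto\sum_{i,j}\big(a.m_{(-1)}\word{b,p'_j}.q_i\big)\oS\big(p_i.m_{(0)}.q'_j\big).\label{eq:coaction}
\end{align}
Both induce the obvious $S$-bimodule structure, so $\td M$ is a module-comodule. Indeed, \eqref{eq:right} gives $(a.m.b)\td\so(s)\td\ta(s')=(s'a).m.(bs)$. Also, right multiplication by $\td\so(s)$ on the first leg of \eqref{eq:coaction} replaces $b$ by $bs$, so by counitality the right action induced by the coaction is $a.m.(bs)$.

\begin{proposition}\label{prop:transport}
Let $M$ be SaYD. Then $\td M$ is SaYD, and there are isomorphisms
\[
Z_n(\td U,\td M)\simeq M\otimes_UD^{\oR(n+1)}
\]
under which $\Delta_k$ and $\varepsilon_k$ become $\Delta_D$ and $\varepsilon_D$ applied to copy $k$ of $D$, and $\rho$ becomes $\rho_{D,D^{\oR n}}$.
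\end{proposition}

\begin{proof}
The actions \eqref{eq:left} and \eqref{eq:right} are given by cancelling $\Qe\otimes_\Senv\Pe\simeq\Renv$. This cancellation therefore identifies the pair of maps $\td M\otimes_\Senv\td U\otimes_\Senv\td X\rightrightarrows\td M\otimes_\Senv\td X$ with $M\otimes_\Renv U\otimes_\Renv X\rightrightarrows M\otimes_\Renv X$. On coequalisers we get a natural isomorphism
\[
\Phi\colon\td M\otimes_{\td U}\td X\to M\otimes_UX,\qquad[a.m.b\mid p.x.q]\mapsto[m\mid(bp)x(qa)].
\]
Take $\td m=a.m.b$, $\td x=p.x.q\in\td X$ and $\td y=\bar p.y.\bar q\in\td Y$. Put $x_j=(bp)x(qp'_j)$ and $y_j=(q'_j\bar p)y(\bar qa)$. By \eqref{eq:mu}, \eqref{eq:left} and \eqref{eq:coaction},
\begin{align*}
\Phi\mu[\td m\mid\td x\oS\td y]&=[m\mid(bp)x(q\bar p)\oR y(\bar qa)]=\sum_j[m\mid x_j\oR y_j],\\
\Phi\mu[\td m_{(0)}\mid\td y\oS\td m_{(-1)}\td x]&=\sum_{i,j}\Phi\mu\big[p_i.m_{(0)}.q'_j\mid\td y\oS(a.m_{(-1)}x_j.q_i)\big]=\sum_j[m_{(0)}\mid y_j\oR m_{(-1)}x_j].
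\end{align*}
Hence the rule $\rho_{\td X,\td Y}$ for $\td M$ describes the well-defined map $(\Phi\mu)^{-1}\rho_{X,Y}\,\Phi\mu$. Taking $X=D$, and $Y=D$ or $Y=R$, we see from Lemma \ref{lem:flip} that $\td M$ is SaYD.

The required isomorphism is the iterated map $\mu$ followed by $\Phi$. It respects $\Delta_k$ and $\varepsilon_k$ by naturality, and it respects $\rho$ by the case $X=D$, $Y=D^{\oR n}$.
\end{proof}

\section{Morita base change invariance in Hopf-cyclic (co)homology}

In this section $M$ is SaYD. We prove Theorem A as Theorems \ref{thm:hom} and \ref{thm:cohom}.

\subsection{Edges and vertices}
Let $(\Renv)^{\otimes(n+1)}$ act on $Z_n(U,M)$ by right multiplication on the $n+1$ copies of $U$. Since $D=U\otimes_\Renv V$, the module in Proposition \ref{prop:transport} is
\[
Z_n(V):=Z_n(U,M)\otimes_{(\Renv)^{\otimes(n+1)}}V^{\otimes(n+1)} .
\]
The trivial context $P=Q=S=R$ gives $V_0=R\otimes R$ and $Z_n(V_0)=Z_n(U,M)$. By Lemma \ref{lem:model}, applied to both $U$ and $\td U$, we have to compare $Z_\bullet(V_0)$ with $Z_\bullet(V)$, once for the operators \eqref{eq:chain} and once for \eqref{eq:cochain}.

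The module $Z_n(V)$ is spanned by elements $z\word{b^0,a^0,\dots,b^n,a^n}$ with $z\in Z_n(U,M)$. By \eqref{eq:D} and the definition of $\rho$,
\begin{align*}
\rho\big(z\word{b^0,a^0,\dots,b^n,a^n}\big)&=(\rho z)\word{b^1,a^1,\dots,b^n,a^n,b^0,a^0},\\
\varepsilon_k\big(z\word{\dots,b^k,a^k,\dots}\big)&=\varepsilon_k\big(z\,\so_k(b^ka^k)\big)\word{\dots,\widehat{b^k,a^k},\dots},\\
\Delta_k\big(z\word{\dots,b^k,a^k,\dots}\big)&=\textstyle\sum_j(\Delta_kz)\word{\dots,b^k,p'_j,q'_j,a^k,\dots}.
\end{align*}
Here $\so_k(r)$ is right multiplication by $\so(r)$ on copy $k$, and the hat means omission.

Read the word cyclically, with $b^{n+1}=b^0$. For $0\le k\le n$, call
\[
b^k\otimes a^k\in V\ \text{ its \emph{edge} $k$},\qquad b^{k+1}\otimes a^k\in V\ \text{ its \emph{vertex} $k$}.
\]
Each letter lies in exactly one edge and exactly one vertex. We reuse $\psi$ and $\phi$ for the maps
\[
\psi\colon V\to R,\quad b\otimes a\mapsto ba,\qquad\qquad\phi\colon V\to S,\quad b\otimes a\mapsto ab,
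\]
and put $\nu=\sum_iq_i\otimes p_i$ and $\omega=\sum_jq'_j\otimes p'_j$. Thus $\psi(\nu)=1$ and $\phi(\omega)=1$. Since $P\oR Q\simeq S$, the kernel of $\phi$ is the span $[R,V]$ of the elements $rv-vr$. The three formulae above now give the following rules.
\begin{enumerate}
\item[(R)] $\rho$ lowers the number of every edge and every vertex by one, modulo $n+1$.
\item[(E)] $\varepsilon_k$ deletes edge $k$ and keeps the other edges in order. It depends on the deleted edge only through its image under $\psi$.
\item[(V)] For $0\le k\le n+1$, $\delta_k$ inserts $\omega$ as a new vertex $k$ and keeps the other vertices in order. Any element of $\phi^{-1}(1)$ may be inserted in place of $\omega$.
\end{enumerate}
In (V), the last assertion holds because inserting an element of $[R,V]$ gives zero, by the second identity in \eqref{eq:tak}. The case $k=n+1$ follows from the case $k=0$ and (R).

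Let $W,W'\in\{V_0,V\}$ and let $f\colon W\to W'$ be an $R$-bimodule map. Define
\[
f_n,\ f^n\colon Z_n(W)\to Z_n(W'),\qquad f_n\text{ applies $f$ to all edges},\quad f^n\text{ applies $f$ to all vertices}.
\]
Both are well defined, since the relations of $Z_n(W)$ move an element of $R$ between $z$ and a single letter, and $f$ is $R$-linear in each of its two letters. For the same reason, an endomorphism of $W$ can be applied to a single edge or vertex. Clearly $(gf)_n=g_nf_n$ and $(gf)^n=g^nf^n$.

Call $f$ \emph{counital} if $\psi f=\psi$, and \emph{unital} if it maps $\phi^{-1}(1)$ into $\phi^{-1}(1)$. Both properties are preserved by composition. As $\phi^{-1}(1)$ is a coset of $[R,W]$, unitality can be tested on one element.

\begin{lemma}\label{lem:maps}
There are counital maps $V_0\rightleftarrows V$, and there are unital maps $V_0\rightleftarrows V$.
\end{lemma}

\begin{proof}
For the first pair take $f(r\otimes r')=r\nu r'$ and $g(b\otimes a)=\sum_jbp'_j\otimes q'_ja$. Then
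\[
\psi f(r\otimes r')=rr',\qquad\psi g(b\otimes a)=\textstyle\sum_jbp'_jq'_ja=ba .
\]
For the second pair take $f(r\otimes r')=r\omega r'$ and $g(b\otimes a)=\sum_ibp_i\otimes q_ia$. Then
\[
\phi f(1\otimes1)=\phi(\omega)=1,\qquad\phi g(\omega)=\textstyle\sum_{i,j}q_ip'_jq'_jp_i=1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:prism}
Let $X_\bullet$ be a simplicial object in an additive category. Suppose that each $X_n$ has endomorphisms $e_0,\dots,e_n$ with
\[
d_ke_l=e_ld_k\quad(l<k),\qquad d_ke_k=d_k,\qquad d_ke_l=e_{l-1}d_k\quad(l>k).
\]
Then the maps $e_0\cdots e_n$ form a chain map homotopic to the identity.
\end{lemma}

\begin{proof}
Put $E_l=e_0\cdots e_l$ and $E_{-1}=\id$. Then $d_kE_l$ equals $E_{l-1}d_k$ for $k\le l$, and $E_ld_k$ for $k>l$. So the maps $h_l=E_ls_l\colon X_n\to X_{n+1}$ satisfy
\[
d_kh_l=h_{l-1}d_k\ \ (k<l),\qquad d_lh_l=E_{l-1},\qquad d_{l+1}h_l=E_l,\qquad d_kh_l=h_ld_{k-1}\ \ (k>l+1).
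\]
For $\partial=\sum_k(-1)^kd_k$ and $h=\sum_{l=0}^n(-1)^lh_l$, this gives $\partial h+h\partial=\sum_{l=0}^n(E_{l-1}-E_l)=\id-E_n$.
\end{proof}

\subsection{The homology case}

\begin{theorem}\label{thm:hom}
There are isomorphisms $H_\bullet(U,M)\simeq H_\bullet(\td U,\td M)$ and $HC_\bullet(U,M)\simeq HC_\bullet(\td U,\td M)$.
\end{theorem}

\begin{proof}
Use the operators \eqref{eq:chain}, and let $f,g$ be the counital maps of Lemma \ref{lem:maps}. By (E) and (R), $f_\bullet$ and $g_\bullet$ commute with the faces and the cyclic operator. On $Z_n(V)$, let $e_l$ apply the counital map $fg$ to edge $n-l$. Since $d_k=\varepsilon_{n-k}$, rule (E) gives the relations of Lemma \ref{lem:prism}. Hence $f_\bullet g_\bullet$, which is $e_0\cdots e_n$ in degree $n$, is homotopic to the identity. The same argument on $Z_n(V_0)$ applies to $g_\bullet f_\bullet$. So $f_\bullet$ is a homotopy equivalence, and Lemma \ref{lem:standard} completes the proof.
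\end{proof}

\subsection{The cohomology case}

\begin{theorem}\label{thm:cohom}
There are isomorphisms $H^\bullet(U,M)\simeq H^\bullet(\td U,\td M)$ and $HC^\bullet(U,M)\simeq HC^\bullet(\td U,\td M)$.
\end{theorem}

\begin{proof}
Use the operators \eqref{eq:cochain}, and let $f,g$ be the unital maps of Lemma \ref{lem:maps}. By (V) and (R), $f^\bullet$ and $g^\bullet$ commute with the cofaces and the cocyclic operator. On $Z_n(V)$, let $e_l$ apply the unital map $fg$ to vertex $l$. Rule (V) gives
\[
e_l\delta_k=\delta_ke_l\quad(l<k),\qquad e_k\delta_k=\delta_k,\qquad e_l\delta_k=\delta_ke_{l-1}\quad(l>k).
\]
These are the relations of Lemma \ref{lem:prism} in the opposite of the category of $\Bbbk$-modules. Hence $f^\bullet g^\bullet$ is homotopic to the identity, and by the same argument on $Z_n(V_0)$ so is $g^\bullet f^\bullet$. Lemma \ref{lem:standard} again completes the proof.
\end{proof}

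All the maps used commute with morphisms of SaYD modules. So the isomorphisms are natural in $M$, and Theorem A is proved.

\section{Applications and examples}

\subsection{Associative algebras}
Let $U=\Renv$ and $M=R$. Then $D=V$, and applying $\phi$ to each vertex identifies $Z_n(V)$ with $S^{\otimes(n+1)}$. Deleting an edge multiplies the two adjacent vertices, so the faces are those of the Hochschild complex of $S$. The chain map $g_\bullet$ of Theorem \ref{thm:hom} becomes
\[
x_0\otimes\cdots\otimes x_n\longmapsto\sum_{j_0,\dots,j_n}q'_{j_0}x_0p'_{j_1}\otimes q'_{j_1}x_1p'_{j_2}\otimes\cdots\otimes q'_{j_n}x_np'_{j_0},\qquad x_k\in S .
\]
This is the generalised trace map that gives the classical isomorphism $HC_\bullet(S)\simeq HC_\bullet(R)$; see \cite{McC} and \cite[\S\S1.2, 2.2]{Lod}.

\subsection{Periodic cyclic cohomology}
The isomorphism of Theorem \ref{thm:cohom} is induced by a map of cyclic bicomplexes that commutes with the shift by two columns. It therefore passes to $HP^\bullet=\varinjlim_kHC^{\bullet+2k}$ and gives $HP^\bullet(U,M)\simeq HP^\bullet(\td U,\td M)$. Together with Theorem A, this covers the invariance statements used for the noncommutative torus in \cite[Corollary B]{EK}.

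\end{document}
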